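\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[An elementary proof of the equivalence]{An elementary proof of the equivalence of weak and viscosity solutions for the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p$-Laplace equation, weak solutions, viscosity solutions, mollification}
\subjclass[2020]{35J92, 35D40, 35D30}

\begin{abstract}
We give a short proof that locally bounded viscosity supersolutions of $-\Delta_p u=f$, with $f$ continuous, are weak supersolutions, and that for $f\equiv0$ all viscosity supersolutions are $p$-superharmonic. One argument covers every $1<p<\infty$. Unlike the proof by Julin and Juutinen \cite{jj}, it uses neither Aleksandrov's theorem nor any other result on almost everywhere second derivatives. Instead, mollifying an exponential of the infimal convolution produces smooth classical supersolutions.
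\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$ and a continuous function $f$, the equation
\begin{equation}\label{eq:plap}
-\Delta_p u:=-\diver(\abs{Du}^{p-2}Du)=f
\end{equation}
can be given a meaning for non-smooth $u$ in two ways. Weak solutions are defined by moving a derivative onto a test function, and viscosity solutions by evaluating the operator on smooth functions that touch $u$. The two notions agree, also for supersolutions. The passage from weak to viscosity supersolutions is a quick consequence of the comparison principle. The substance of the theorem is the opposite passage, which is the subject of this note.

For $f\equiv0$, the theorem is due to Juutinen, Lindqvist and Manfredi \cite{jlm}, who used the maximum principle for semicontinuous functions. Julin and Juutinen \cite{jj} found a more direct proof and included continuous $f$; see also \cite{lm} for a related parabolic argument. They replace $u$ by an infimal convolution $w$, which satisfies the equation almost everywhere by Aleksandrov's theorem. The mollifications of $w$ need not be supersolutions, so the weak inequality is recovered from the almost everywhere convergence of their Hessians and Fatou's lemma. For $p<2$, a second use of Fatou's lemma is needed, together with a study of the critical set of $w$ and of the points where the infimum is attained. To our knowledge this has remained the simplest proof, and later treatments such as \cite{mo} and \cite{l} rest on the same scheme.

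We mollify in a way that keeps the supersolution property, up to a small constant. With a standard mollifier $\rho$ and a large number $k$, put
\[
v=-\frac1k\log\big(e^{-kw}*\rho\big).
\]
The reason for this choice is visible when $w$ is smooth. If $\langle\,\cdot\,\rangle$ denotes the average in $y$ with the weight $e^{-kw(y)}\rho(x-y)$, then
\begin{equation}\label{eq:idea}
Dv=\langle Dw\rangle,\qquad
D^2v=\langle D^2w\rangle-k\big\langle (Dw-Dv)\otimes(Dw-Dv)\big\rangle .
\end{equation}
A quasilinear equation fails to commute with averaging because its coefficients have to be moved from $Dw$ to $Dv$. The last term in \eqref{eq:idea} has the favourable sign, and for large $k$ it pays for this error. In Section \ref{sec:elliptic} we carry this out for uniformly elliptic equations without differentiating $w$ twice. As $v$ is smooth, we can then simply integrate by parts.

The $p$-Laplace equation is reduced to the uniformly elliptic case in Section \ref{sec:general}. The reduction is an inequality at a single contact point, and it does not distinguish between $p<2$ and $p\ge2$. Apart from basic facts on Sobolev functions, the only tool in the whole proof is the Poisson integral for the Laplacian in a ball. Two standard lemmas are proved in the appendix.

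Several ingredients are borrowed. The kernel $\abs{x-y}^q$ with a large exponent, the bound for the Hessian by a power of the gradient, and the use of the kernel itself as a test function come from \cite[Section 4]{jj}. The exponential substitution is the Hopf--Cole transformation. Dupuis and Wang \cite{dw} used exponential averages to smooth finite minima of subsolutions of first order Isaacs equations. For linear and for convex equations with constant coefficients, ordinary mollification is known to suffice, see \cite{i} and \cite{hlp}. We have not found the smoothing result of Section \ref{sec:elliptic}, or its use for \eqref{eq:plap}, in the literature.

\tableofcontents

\section{Notions of solutions}

Let $\Omega\subset\R^n$ be open, $1<p<\infty$ and $f\in C(\Omega)$. We write $A(\xi)=\abs{\xi}^{p-2}\xi$, with $A(0)=0$, and $a:X=\tr(aX)$ for symmetric matrices. A function $\varphi$ \emph{touches $u$ from below at $x_0$} if $\varphi(x_0)=u(x_0)$ and, in a neighbourhood of $x_0$, $\varphi$ is $C^2$ and $\varphi\le u$. Touching from above is defined symmetrically.

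\begin{definition}
We call $u\in W^{1,p}_{\rm loc}(\Omega)$ a \emph{weak supersolution} of \eqref{eq:plap} if
\[
\int_\Omega A(Du)\cdot D\psi\,dx\ge\int_\Omega f\psi\,dx
\qquad\text{for all } 0\le\psi\in C_0^\infty(\Omega).
\]
\end{definition}

By approximation, every non-negative $\psi\in W^{1,p}(\Omega)$ with compact support is then admissible.

\begin{definition}\label{def:visc}
Let $u\colon\Omega\to(-\infty,\infty]$ be lower semicontinuous, $u\not\equiv\infty$. We call $u$ a \emph{viscosity supersolution} of \eqref{eq:plap} if
\begin{equation}\label{eq:visc}
\limsup_{x\to x_0,\ x\ne x_0}\big(-\Delta_p\varphi(x)\big)\ge f(x_0)
\end{equation}
whenever $\varphi$ touches $u$ from below at $x_0$ and $D\varphi\neq0$ in a punctured neighbourhood of $x_0$.
\end{definition}

This is the definition of \cite{jj}, with the conditions on $\varphi$ understood locally, as they are used there. In both senses, $u$ is a subsolution if $-u$ is a supersolution for $-f$, and a solution if it is both. It therefore suffices to discuss supersolutions. A continuous weak solution with $f\equiv0$ is called $p$-harmonic.

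\begin{definition}
Let $u\colon\Omega\to(-\infty,\infty]$ be lower semicontinuous, $u\not\equiv\infty$. We call $u$ \emph{$p$-superharmonic} if, for every open $U\Subset\Omega$ and every $h\in C(\overline U)$ that is $p$-harmonic in $U$, the inequality $h\le u$ on $\partial U$ implies $h\le u$ in $U$.
\end{definition}

Only two kinds of test functions will be needed. Fix $q>\max\{2,\frac p{p-1}\}$, so that
\[
\gamma:=\frac{q-2}{q-1}>0\qquad\text{and}\qquad\beta:=\gamma+p-2>0 .
\]
For $K(z)=j\abs z^q$ with $j>0$ we have $\abs{DK}=jq\abs z^{q-1}$, and differentiation gives
\begin{equation}\label{eq:kernel}
D^2K\le C\abs{DK}^{\gamma}I\quad\text{in }\R^n,\qquad
\Delta_pK\le C\abs{DK}^{\beta}\quad\text{in }\R^n\setminus\{0\},
\end{equation}
where $C=C(n,p,q,j)$. Hence, if $f\ge c$ for a constant $c$, a viscosity supersolution $u$ has the following properties.
\begin{itemize}
\item[(V1)] If $\varphi$ touches $u$ from below at $x_0$ and $D\varphi(x_0)\ne0$, then $-\Delta_p\varphi(x_0)\ge c$.
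\item[(V2)] If $u(x_0)-j\abs{x-x_0}^q$ touches $u$ from below at $x_0$ for some $j>0$, then $c\le0$.
\end{itemize}

\section{The uniformly elliptic case}\label{sec:elliptic}

Let $\rho_r\ge0$ be a standard mollifier supported in $\overline B_r(0)$. For an open set $U$, let $U_r=\{x:\overline B_r(x)\subset U\}$.

\begin{theorem}\label{thm:smooth}
Let $\mathcal A\in C^1(\R^n;\R^n)$ be such that $a(\xi):=D\mathcal A(\xi)$ is symmetric and positive definite for every $\xi$. Let $w$ be Lipschitz in $U$. Suppose that there are constants $M$ and $c$ such that
\begin{equation}\label{eq:hyp}
D^2\varphi(x)\le MI\qquad\text{and}\qquad -a(D\varphi(x)):D^2\varphi(x)\ge c
\end{equation}
whenever $\varphi$ touches $w$ from below at $x\in U$. Then for every $\eta>0$ there is $k>0$ such that the smooth functions $v_r=-\frac1k\log(e^{-kw}*\rho_r)$, $r>0$, satisfy
\begin{equation}\label{eq:classical}
-\diver\mathcal A(Dv_r)\ge c-\eta\qquad\text{in }U_r .
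\end{equation}
Consequently,
\begin{equation}\label{eq:weak}
\int_U\mathcal A(Dw)\cdot D\psi\,dx\ge c\int_U\psi\,dx\qquad\text{for all }0\le\psi\in C_0^\infty(U).
\end{equation}
\end{theorem}

\begin{proof}
Let $L$ be the Lipschitz constant of $w$. We first choose $k>0$ so that
\begin{equation}\label{eq:freeze}
-a(\xi):X+k\,a(\xi)(\zeta-\xi)\cdot(\zeta-\xi)\ge c-\eta
\end{equation}
for all triples $(\xi,\zeta,X)$ with
\[
\abs\xi,\abs\zeta\le L,\qquad X\le MI,\qquad -a(\zeta):X\ge c.
\]
Only the triples with $-a(\xi):X\le c-\eta$ need attention. They form a compact set: indeed $MI-X\ge0$, the number $a(\xi):(MI-X)$ is bounded from above, and $a(\xi)$ is uniformly positive definite for $\abs\xi\le L$. On this set $\zeta\ne\xi$, so $a(\xi)(\zeta-\xi)\cdot(\zeta-\xi)$ has a positive lower bound there. Thus any large $k$ will do.

Fix $\xi$ with $\abs\xi\le L$. For $\varphi\in C^2$ and $\Phi=e^{-k(\varphi-\xi\cdot x)}$, the chain rule gives
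\begin{equation}\label{eq:hopf}
a(\xi):D^2\Phi=k\Phi\,\big[-a(\xi):D^2\varphi+k\,a(\xi)(D\varphi-\xi)\cdot(D\varphi-\xi)\big].
\end{equation}
Put $Z=e^{-k(w-\xi\cdot x)}$. Any $\Phi$ touching $Z$ from above is locally of the form just considered, with $\varphi$ touching $w$ from below, and $\abs{D\varphi}\le L$ at the contact point. By \eqref{eq:hyp}, \eqref{eq:freeze} and \eqref{eq:hopf}, $Z$ therefore satisfies
\[
a(\xi):D^2Z\ge k(c-\eta)Z
\]
in the viscosity sense. This inequality is linear and has constant coefficients, so it is preserved by convolution with any non-negative smooth kernel (Lemma \ref{lem:linear}). We use the kernel $\sigma(z)=e^{k\xi\cdot z}\rho_r(z)$, for which
\[
Z*\sigma=e^{k\xi\cdot x}\,(e^{-kw}*\rho_r)=e^{-k(v_r-\xi\cdot x)} .
\]
Applying \eqref{eq:hopf} to $\varphi=v_r$, we obtain
\begin{equation}\label{eq:allxi}
-a(\xi):D^2v_r+k\,a(\xi)(Dv_r-\xi)\cdot(Dv_r-\xi)\ge c-\eta\qquad\text{in }U_r .
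\end{equation}

The function $v_r$ does not depend on $\xi$, and the formula
\[
Dv_r=\frac{(e^{-kw}Dw)*\rho_r}{e^{-kw}*\rho_r}
\]
shows that $\abs{Dv_r}\le L$. At a given point $x$ we may thus take $\xi=Dv_r(x)$ in \eqref{eq:allxi}. This is \eqref{eq:classical}.

The same formula shows that $Dv_r\to Dw$ in $L^1_{\rm loc}(U)$ as $r\to0$. Multiply \eqref{eq:classical} by $\psi$ and integrate by parts. Since $\mathcal A$ is Lipschitz on $\overline B_L(0)$, letting $r\to0$ and then $\eta\to0$ yields \eqref{eq:weak}.
\end{proof}

\section{The general case $1<p<\infty$}\label{sec:general}

We now turn to the main result.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $f\in C(\Omega)$. Every locally bounded viscosity supersolution of \eqref{eq:plap} in $\Omega$ is a weak supersolution in $\Omega$.
\end{theorem}

Two things keep us from applying Theorem \ref{thm:smooth} directly: $u$ is only semicontinuous, and $DA$ degenerates or blows up at the origin. We replace $u$ by the infimal convolutions
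\begin{equation}\label{eq:infconv}
u_j(x)=\inf_{y\in\Omega}\big(u(y)+j\abs{x-y}^q\big),\qquad j=1,2,\dots,
\end{equation}
and $A$ by the fields
\[
A_\delta(\xi)=
\begin{cases}
A(\xi), & \abs\xi\ge\delta,\\[2pt]
\delta^{p-2}e^{\frac{p-2}2(\abs\xi^2/\delta^2-1)}\,\xi, & \abs\xi\le\delta.
\end{cases}
\]
For $\abs\xi\le\delta$ we have
\[
DA_\delta(\xi)=\delta^{p-2}e^{\frac{p-2}2(\abs\xi^2/\delta^2-1)}\Big(I+(p-2)\frac{\xi\otimes\xi}{\delta^2}\Big),
\]
which agrees with $DA(\xi)=\abs\xi^{p-2}\big(I+(p-2)\abs\xi^{-2}\xi\otimes\xi\big)$ on $\abs\xi=\delta$. So $A_\delta$ is $C^1$, and $DA_\delta$ is positive definite everywhere because $p>1$. Moreover, $A_\delta\to A$ uniformly as $\delta\to0$, and
\begin{equation}\label{eq:trace}
\tr DA_\delta(\xi)\le C(n,p)\,\delta^{p-2}\qquad\text{for }\abs\xi\le\delta .
\end{equation}

\begin{lemma}\label{lem:infconv}
Let $\Omega$ be bounded, and let $u$ be a bounded lower semicontinuous function in $\Omega$ satisfying {\rm(V1)} and {\rm(V2)}. Then the functions $u_j$ are Lipschitz and increase to $u$ pointwise. If $U\Subset\Omega$ is open and $j$ is large, then $u_j$ is a weak supersolution of $-\Delta_pv=c$ in $U$.
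\end{lemma}

\begin{proof}
Each $u_j$ is an infimum of functions with a common Lipschitz constant, and $\inf u\le u_j\le u_{j+1}\le u$. Only the points $y$ with $j\abs{x-y}^q\le\osc u$ matter in \eqref{eq:infconv}. By lower semicontinuity, it follows that $u_j\to u$, and that for large $j$ the infimum is attained for every $x\in U$. Fix such a $j$ and put $K(z)=j\abs z^q$. Below, $C$ depends only on $n$, $p$, $q$ and $j$.

Let $\varphi$ touch $u_j$ from below at $x_0\in U$, and let $y_0$ realize the infimum for $x_0$. Write $z=x_0-y_0$, $\zeta=D\varphi(x_0)$ and $X=D^2\varphi(x_0)$. For $x$ near $x_0$ and $y\in\Omega$ we have
\[
\varphi(x)\le u(y)+K(x-y),\qquad\text{with equality at }(x_0,y_0).
\]
We use this in three ways.

Keeping $y=y_0$ fixed gives $\zeta=DK(z)$ and $X\le D^2K(z)$. By \eqref{eq:kernel},
\begin{equation}\label{eq:one}
X\le C\abs\zeta^\gamma I .
\end{equation}
Keeping $x=x_0$ fixed shows that $\varphi(x_0)-K(x_0-\cdot\,)$ touches $u$ from below at $y_0$. By (V1) and \eqref{eq:kernel} if $z\ne0$, and by (V2) if $z=0$,
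\begin{equation}\label{eq:two}
c\le C\abs\zeta^\beta .
\end{equation}
Keeping $x-y=z$ fixed shows that $\varphi(\,\cdot+z)-K(z)$ touches $u$ from below at $y_0$. By (V1),
\begin{equation}\label{eq:three}
-DA(\zeta):X\ge c\qquad\text{if }\zeta\ne0 .
\end{equation}

It follows that, for every $\delta>0$,
\[
-DA_\delta(\zeta):X\ge c-C\delta^\beta .
\]
Indeed, for $\abs\zeta\ge\delta$ this is contained in \eqref{eq:three}. For $\abs\zeta<\delta$ we have $c\le C\delta^\beta$ by \eqref{eq:two}, and $DA_\delta(\zeta):X\le C\delta^{p-2+\gamma}=C\delta^\beta$ by \eqref{eq:trace} and \eqref{eq:one}.

Since $\abs\zeta$ is at most the Lipschitz constant of $u_j$, \eqref{eq:one} also gives $X\le MI$ with $M$ independent of $\varphi$ and $x_0$. Hence Theorem \ref{thm:smooth} applies to $w=u_j$ and $\mathcal A=A_\delta$, and
\[
\int_U A_\delta(Du_j)\cdot D\psi\,dx\ge(c-C\delta^\beta)\int_U\psi\,dx
\qquad\text{for all }0\le\psi\in C_0^\infty(U).
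\]
Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta>0$. Around any point of $\Omega$ choose balls $U\Subset B\Subset\Omega$ with $\osc_Bf\le\eta$, and let $c=\inf_Bf$. Lemma \ref{lem:infconv}, applied in $B$, shows that in $U$ the function $u$ is the limit of a bounded increasing sequence of Lipschitz weak supersolutions of $-\Delta_pv=c$. Such a limit is again a weak supersolution (Lemma \ref{lem:limit}). Thus $u\in W^{1,p}_{\rm loc}(U)$ and
\[
\int A(Du)\cdot D\psi\,dx\ge\int(f-\eta)\psi\,dx\qquad\text{for all }0\le\psi\in C_0^\infty(U).
\]
A partition of unity extends this to all $0\le\psi\in C_0^\infty(\Omega)$, and we let $\eta\to0$.
\end{proof}

For the homogeneous equation, no boundedness has to be assumed.

\begin{theorem}\label{thm:super}
Let $1<p<\infty$. Every viscosity supersolution of $-\Delta_pu=0$ in $\Omega$ is $p$-superharmonic.
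\end{theorem}

\begin{proof}
Let $U\Subset\Omega'\Subset\Omega$ be open sets, and let $h\in C(\overline U)$ be $p$-harmonic in $U$ with $h\le u$ on $\partial U$. The function $\tilde u=\min(u,\max_{\overline U}h)$ is bounded and lower semicontinuous in $\Omega'$. A test function touching $\tilde u$ from below with non-zero gradient has no local maximum at the contact point, so it touches below the truncation level, and hence touches $u$. Thus $\tilde u$ satisfies (V1) with $c=0$, and (V2) is trivial. Let $u_j$ be the infimal convolutions of $\tilde u$ in $\Omega'$, and let $\eta>0$.

The $u_j$ are continuous and increase to $\tilde u$, so by compactness $u_j>h-\eta$ on $\partial U$ for large $j$. Then $\psi=(h-\eta-u_j)^+$ has compact support in $U$. Using it as a test function for $h$ and, by Lemma \ref{lem:infconv}, for $u_j$, we get
\[
\int_{\{\psi>0\}}\big(A(Dh)-A(Du_j)\big)\cdot(Dh-Du_j)\,dx\le0 .
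\]
As $A$ is strictly monotone, $D\psi=0$, and so $\psi=0$. Hence $u\ge u_j\ge h-\eta$ in $U$ for every $\eta>0$.
\end{proof}

\begin{remark}
For completeness we recall the known converse, cf.\ \cite{jlm}. Let $u$ be a weak supersolution with $u(x)=\operatorname{ess\,lim\,inf}_{y\to x}u(y)$ at every point, and suppose that $\varphi$ violates \eqref{eq:visc}. On a small closed ball $\overline B$ centred at $x_0$ we then have $\varphi\le u$ and, away from $x_0$, $D\varphi\ne0$ and $-\Delta_p\varphi<f$. If $\chi\in C_0^\infty(B)$ equals $1$ near $x_0$ and $t>0$ is small, then $\varphi_t=\varphi+t\chi$ retains the last two properties. Since $A(D\varphi_t)$ is continuous, integration by parts outside a shrinking ball around $x_0$ shows that $\varphi_t$ is a weak subsolution in $B$. Testing with $(\varphi_t-u)^+$ as above gives $u\ge\varphi_t$ a.e.\ in $B$, and so $u(x_0)\ge\varphi(x_0)+t$, a contradiction. This also covers $p$-superharmonic functions, whose truncations $\min(u,m)$ are weak supersolutions with the stated pointwise property \cite[Chapter 7]{hkm}.
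\end{remark}

\appendix

\section{Two standard lemmas}

The first lemma is classical potential theory. See \cite{i} for general linear equations.

\begin{lemma}\label{lem:linear}
Let $a$ be a constant positive definite symmetric matrix, $\lambda\in\R$ and $Z\in C(U)$. Suppose that $a:D^2\Phi(x)\ge\lambda Z(x)$ whenever $\Phi$ touches $Z$ from above at $x\in U$. If $0\le\sigma\in C_0^\infty(\R^n)$, then
\[
a:D^2(Z*\sigma)\ge\lambda\,Z*\sigma
\]
at every $x$ with $x-\supp\sigma\subset U$.
\end{lemma}

\begin{proof}
After a linear change of variables, $a=I$. Let $\overline B_s(x)\subset U$, let $h$ be the Poisson integral of $Z$ in this ball, and let $m<\min_{\overline B_s(x)}\lambda Z$. The function
\[
y\mapsto Z(y)-h(y)-\frac m{2n}\big(\abs{y-x}^2-s^2\big)
\]
vanishes on $\partial B_s(x)$. An interior maximum would give a test function with $\Delta\Phi=m<\lambda Z$, so there is none, and the function is non-positive at $x$. Since $h(x)$ is the mean $S_sZ(x)$ of $Z$ over $\partial B_s(x)$, this proves
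\[
\frac{2n}{s^2}\big(S_sZ(x)-Z(x)\big)\ge\min_{\overline B_s(x)}\lambda Z .
\]
Convolve with $\sigma$, which commutes with $S_s$, and let $s\to0$. The left-hand side tends to $\Delta(Z*\sigma)$ by Taylor's formula, and the right-hand side to $\lambda\,Z*\sigma$.
\end{proof}

The second is the usual convergence theorem for increasing sequences, see \cite[Chapter 3]{hkm} for $c=0$. Convexity lets us avoid proving strong convergence of the gradients.

\begin{lemma}\label{lem:limit}
Let $U$ be bounded, and let $u_j$ be Lipschitz weak supersolutions of $-\Delta_pv=c$ in $U$ that increase to $u$ and satisfy $\abs{u_j}\le N$. Then $u$ is a weak supersolution of the same equation.
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(U)$ with $0\le\chi\le1$. Testing with $\chi^p(N-u_j)$ gives
\[
\int\chi^p\abs{Du_j}^p\,dx\le2Np\int\chi^{p-1}\abs{Du_j}^{p-1}\abs{D\chi}\,dx+2N\abs c\,\abs U .
\]
By Young's inequality, $Du_j$ is bounded in $L^p_{\rm loc}(U)$. As $u_j\to u$ in $L^p(U)$, we conclude that $u\in W^{1,p}_{\rm loc}(U)$ and that $Du_j\to Du$ weakly in $L^p_{\rm loc}(U)$.

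Given $0\le\psi\in C_0^\infty(U)$ and $t>0$, take $\chi=1$ on $\supp\psi$ and test with $\chi(u-u_j)+t\psi\ge0$. The terms containing the factor $u-u_j$ tend to zero by H\"older's inequality. By the convexity of $\abs\xi^p$,
\[
\begin{split}
ct\int\psi\,dx+o(1)&\le\int\chi\,A(Du_j)\cdot(Du+tD\psi-Du_j)\,dx\\
&\le\frac1p\int\chi\big(\abs{Du+tD\psi}^p-\abs{Du_j}^p\big)\,dx .
\end{split}
\]
Weak lower semicontinuity now yields
\[
ct\int\psi\,dx\le\frac1p\int\chi\big(\abs{Du+tD\psi}^p-\abs{Du}^p\big)\,dx .
\]
Dividing by $t$ and letting $t\to0$ gives $c\int\psi\,dx\le\int A(Du)\cdot D\psi\,dx$.
\end{proof}

\end{document}
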